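\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)},leftmargin=*}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\title[Affine surfaces with infinitely many real forms]
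{The smooth complex affine surfaces with infinitely many real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine surfaces, Gizatullin surfaces, real forms, real structures}

\begin{document}

\begin{abstract}
We determine all smooth complex affine surfaces with infinitely many real forms. Each of them has continuum many, and these fall into finitely many classes up to birational diffeomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complex varieties with infinitely many real forms were first found by Lesieutre~\cite{Le} in the projective setting, and by Dubouloz, Freudenburg and Moser-Jauslin~\cite{DFM} in the affine one. A smooth projective surface has at most countably many real forms, and only finitely many unless it is rational or a nonminimal surface birational to a K3 or an Enriques surface~\cite{DGL}. Rational examples with infinitely many are due to Dinh, Oguiso and Yu~\cite{DOY}.

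Open surfaces behave differently. Bot~\cite{Bot} constructed a smooth rational affine surface with a one-parameter family of nonisomorphic, birationally diffeomorphic real forms. Bot and Dubouloz~\cite{BoD} then obtained families of any given dimension on quasi-projective surfaces which are not affine. In the other direction, $\A^2_\CC$ has a single real form by Kambayashi~\cite{Ka}, and Blanc, Bot and Poloni~\cite{BBP} showed that the Gizatullin surfaces $xy=p(z)$ have at most six. Which smooth affine surfaces, then, have infinitely many real forms? We give the complete list.

Two families appear in it. The \emph{Danilov--Gizatullin surface} $V_d$ is the complement of an ample section of self-intersection $d$ in a Hirzebruch surface; it depends only on $d$ by~\cite[II, Thm.~5.8.1]{DG}. The second family is given by equations.

\begin{definition}\label{def:datum}
Let $r\geq2$. A \emph{datum} $\delta=(q_l,c_l,P_l)_{1\leq l\leq r}$ consists of positive integers $q_l$, complex numbers $c_l$ and nonzero polynomials $P_l\in\CC[z]$ without multiple roots. We put $q_0=q_{r+1}=c_0=c_{r+1}=0$ and require:
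\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $q_1=q_r=1$, $c_1=c_r=0$, and $q_l$ divides $q_{l-1}+q_{l+1}$;
\item\label{D2} if $q_l>1$, then $c_l=0$ and $P_l(0)\neq0$;
\item\label{D3} the polynomial $F_l=(z+c_l)^{q_{l-1}/q_l}(z-c_l)^{q_{l+1}/q_l}P_l$ has degree $m_l\geq2$;
\item\label{D4} there are no $i<j$ with $P_i(c_i)=P_j(-c_j)=0$ and $c_l=0$ for all $i<l<j$.
\end{enumerate}
Define $z_2,\dots,z_{r+1}\in\CC(z_0,z_1)$ by
\begin{equation}\label{eq:exchange}
(z_{l-1}-c_{l-1})(z_{l+1}+c_{l+1})=F_l(z_l),\qquad 1\leq l\leq r,
\end{equation}
and let $X(\delta)$ be the spectrum of the normalisation of $\CC[z_0,\dots,z_{r+1}]$.

Write $l^*=r+1-l$. The datum is \emph{self-conjugate} if $q_{l^*}=q_l$, $c_{l^*}=-\overline{c_l}$ and $P_{l^*}=\overline{P_l}$ for all $l$. A self-conjugate datum is \emph{stiff} if it satisfies one of the following:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $P_1(0)=0$, and $c_lP_l(c_l)=0$ for all $l$;
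\item\label{S2} $P_1$ is constant, and $q_l>1$ for all $1<l<r$.
\end{enumerate}
\end{definition}

We will see that every $X(\delta)$ is smooth.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth complex affine surface.
\begin{enumerate}
\item\label{main1} The real forms of $X$ fall into finitely many classes up to birational diffeomorphism.
\item\label{main2} Up to isomorphism, $X$ has either finitely many or continuum many real forms.
\item\label{main3} It has continuum many if and only if it is isomorphic to $V_d$ with $d\geq6$ even, or to $X(\delta)$ for a self-conjugate datum $\delta$ which is not stiff and has some $m_l\geq3$.
\end{enumerate}
\end{theorem}

The surface of~\cite{Bot} is the case $r=2$, $m_1=m_2=3$. We find all of its real forms in Proposition~\ref{prop:bot}, which answers~\cite[Question~1.2]{Bot}. That surface has second Betti number $3$, and the theorem gives the smallest possible value.

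\begin{corollary}\label{cor:betti}
A smooth complex affine surface $X$ with infinitely many real forms is a Gizatullin surface, in particular rational, and $b_2(X)\geq1$. There is such a surface with $b_2(X)=1$ having continuum many real forms that are rational over $\R$.
\end{corollary}

Statement~\ref{main2} fails for projective surfaces by~\cite{DOY,DGL}. We do not treat singular surfaces, and the proof of~\ref{main3} relies on condition~\ref{D4}, which comes from smoothness.

\begin{question}
Which singular normal affine surfaces have infinitely many real forms?
\end{question}

We use the theory of standard completions, due to Danilov and Gizatullin~\cite{DG} and developed by Blanc and Dubouloz~\cite{BD} and by Flenner, Kaliman and Zaidenberg~\cite{FKZ}. In particular, the functions $z_l$ are the correspondence fibrations of~\cite{FKZ}, and the feathers and shifts of Section~\ref{sec:space} also come from there.

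Section~\ref{sec:prelim} contains general lemmas and settles the surfaces with at most one $\A^1$-fibration. In Section~\ref{sec:space} we parametrise the completions of any remaining surface by orbits in a space of data. Section~\ref{sec:types} sorts its real structures into three types. Statement~\ref{main1} is proved in Section~\ref{sec:birdiff}, and Statements~\ref{main2} and~\ref{main3} in Section~\ref{sec:noniso}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and three lemmas}

We identify real forms of $X$ with real structures, that is, antiregular involutions. If $\sigma$ is one, the isomorphism classes of real forms correspond to the elements of $H^1(\langle\sigma\rangle,\Aut(X))$, see~\cite{BS}. A point or a curve is \emph{real} if $\sigma$ preserves it. Two smooth real varieties are \emph{birationally diffeomorphic} if they have isomorphic dense Zariski open subsets containing all their real points.

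A \emph{completion} $(Y,D)$ of $X$ is a smooth projective surface $Y\supset X$ whose boundary $D=Y\smallsetminus X$ has simple normal crossings. As $X$ is affine, $D$ is connected and supports an ample divisor. The completion is \emph{minimal} if it dominates no other. A blow-up at a node of $D$ is \emph{inner}. A \emph{zigzag} is a chain of smooth rational curves, and its \emph{type} is its sequence of self-intersections. A \emph{Gizatullin surface} is an affine surface completed by a zigzag. An \emph{elementary transformation} on a rational $0$-curve blows up a point of it and contracts its strict transform; if the curve contains two nodes of $D$, the point is always one of them. An \emph{$\A^1$-fibration} always has an affine base, and we identify fibrations with the same general fibres.

\begin{lemma}\label{lem:first}
Let $(Y,D)$ and $(Y',D')$ be completions of $X$, and let $Z$ be the minimal resolution of $Y\dashrightarrow Y'$. A $(-1)$-curve of $Z$ which is contracted in $Y'$ is the strict transform of a component of $D$ of self-intersection at least $-1$, and it contains at most two nodes of the boundary of $Z$. In particular, if no component of $D$ or $D'$ of self-intersection at least $-1$ is contracted in the other surface, then $Y=Y'$.
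\end{lemma}

\begin{proof}
By minimality the curve is not contracted in $Y$. Contracting it gives a blow-up of $Y'$, whose boundary has simple normal crossings.
\end{proof}

The same holds for partial completions which are proper over a common curve.

\begin{lemma}\label{lem:series}
Let $\Aut(X)=G_0\supset\dots\supset G_n=1$ be normal subgroups stable under all real structures. Assume that each $G_k/G_{k+1}$ is a $\Q$-vector space, a polycyclic-by-finite group, a finitely generated virtually free group, or a linear algebraic group on which all real structures act antiregularly. Then $X$ has finitely many real forms.
\end{lemma}

\begin{proof}
For every real structure $\sigma$, the set $H^1(\langle\sigma\rangle,G_k/G_{k+1})$ is finite. It is trivial in the first case, and the last case is the finiteness theorem of Borel and Serre~\cite{BS}. In the other two, $(G_k/G_{k+1})\rtimes\langle\sigma\rangle$ has finitely many conjugacy classes of elements of finite order. By twisting, each nonempty fibre of $H^1(\langle\sigma\rangle,G_k)\to H^1(\langle\sigma\rangle,G_k/G_{k+1})$ is a quotient of $H^1(\langle\sigma'\rangle,G_{k+1})$ for a real structure $\sigma'$. We conclude by descending induction on $k$.
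\end{proof}

The next lemma is a real version of a standard fact on algebraically generated groups, compare~\cite[Section~1]{AFKKZ}.

\begin{lemma}\label{lem:orbits}
Let a family of connected linear algebraic groups act on a variety $M$, with everything defined over $\R$. Let $O$ be the orbit of a real point under the group generated by their complex points. Then $O$ is a smooth irreducible locally closed subvariety, and $O(\R)$ is a finite union of orbits of the group generated by their real points.
\end{lemma}

\begin{proof}
Let $p\in O(\R)$. Choose groups $H_1,\dots,H_s$ in the family for which $H_1\cdots H_s\,p$ has maximal dimension. The closure of this set is irreducible and stable under all the groups. So $O$ contains a dense open subset of its closure, and by homogeneity it is open in it and smooth. The dominant map $H_1\times\dots\times H_s\to O$ is smooth at some real point, as real points are Zariski dense in the source. Hence the real orbit of $p$ has an interior point in $O(\R)$, and is therefore open. Finally, $O(\R)$ has finitely many connected components.
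\end{proof}

\subsection{Surfaces with few fibrations}

\begin{proposition}\label{prop:one}
A smooth complex affine surface $X$ with exactly one $\A^1$-fibration has finitely many real forms.
\end{proposition}

\begin{proof}
Let $X\to B$ be the fibration, taken surjective onto a smooth curve. Extend it to a $\PP^1$-fibration over $B$ whose boundary consists of a section $C$ and of vertical curves of self-intersection at most $-2$. By Lemma~\ref{lem:first}, the group $G=\Aut(X)$ and all real structures act on this surface. Contract the components of fibres which do not meet $C$, and remove $C$. We obtain an $\A^1$-bundle over the affine curve $B$, which we identify with a line bundle $L$.

Now $G$ consists of the fibred automorphisms of $L$ preserving a finite marked configuration of possibly infinitely near points. So $G$ meets any algebraic group of fibred automorphisms in a closed subgroup. It also contains the translations by all sections vanishing to sufficiently high order under the degenerate fibres.

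Let $G_1\subset G$ be the subgroup acting trivially on $B$. Its elements have the form $y\mapsto ay+b$ with $a\in\mathcal O(B)^*$ and $b\in H^0(B,L)$. Define $G_2$ by $a\in\CC^*$ and $G_3$ by $a=1$. Then $G_3$ is a vector subspace of $H^0(B,L)$ with a finite-dimensional complement $E$. The group $G_2/G_3$ is the image of $G\cap(\CC^*\ltimes E)$ in $\CC^*$, so it is finite or $\CC^*$. The group $G_1/G_2$ lies in the finitely generated abelian group $\mathcal O(B)^*/\CC^*$.

The group $G/G_1\subset\Aut(B)$ is finite except possibly in two cases. In the first, $B$ is $\A^1$ or $\A^1\smallsetminus\{0\}$ and $X=B\times\A^1$, so $G/G_1=\Aut(B)$. In the second, $B=\A^1$ and there is exactly one degenerate fibre, say over $0$. For large $N$, the group $G/G_1$ is then the image of a closed subgroup of
\[
\{(x,y)\mapsto(\lambda x,\mu y+b(x))\mid\deg b<N\},
\]
so it is finite or $\CC^*$. Lemma~\ref{lem:series} applies in all cases.
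\end{proof}

The first step of the next proof is also found in Perepechko and Zaidenberg~\cite{PZ}. The vectors in the second step are those attached to anticanonical cycles in~\cite{GHK}.

\begin{proposition}\label{prop:none}
A smooth complex affine surface $X$ with no $\A^1$-fibration has finitely many real forms.
\end{proposition}

\begin{proof}
Let $(Y,D)$ be a minimal completion. Call a component of $D$ \emph{branching} if it is nonrational or contains at least three nodes. A \emph{twig} is a maximal chain of nonbranching components starting with a \emph{tip}, that is, with a component containing at most one node. If a twig contained a curve of nonnegative self-intersection, blow-ups and elementary transformations would produce a tip which is a $0$-curve, and hence an $\A^1$-fibration. So all curves in twigs have self-intersection at most $-2$. As $D$ is not negative definite, each twig is attached to a branching component.

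\emph{Step 1.} Let $\Sigma(Y)$ be the set of boundary components of all iterated inner blow-ups of $Y$, viewed as valuations. We claim that $\Sigma(Y)\subset\Sigma(Y')$ for every completion $Y'$.

Let $Z$ be as in Lemma~\ref{lem:first}, and let $\Delta$ be the union of its boundary components in $\Sigma(Y)$. The other components form trees, each attached to $\Delta$ at one point. Factor $Z\to Y'$ into contractions of $(-1)$-curves. It suffices to show that every component of the image of $\Delta$ contains two nodes of that image at the moment it is contracted. Consider the first one which does not. Until then the dual graph of $\Delta$ keeps its homeomorphism type. So no branching component has been contracted, and our curve is the tip of a twig. The preimage of this twig in $Z$ meets the rest of the boundary only in a branching component. The first curve of the preimage to be contracted is thus already a $(-1)$-curve on $Z$, contradicting Lemma~\ref{lem:first}.

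Hence $\Sigma=\Sigma(Y)$ is the same for all minimal completions, and any two of them have a common inner blow-up. So $G=\Aut(X)$ and the real structures act on $\Sigma$. The kernel $K$ of the action of $G$ consists of the automorphisms of $(Y,D)$ preserving each component and each node. It is a linear algebraic group, since it fixes an ample class. It acts on every inner blow-up, so its algebraic structure does not depend on $Y$, and real structures act antiregularly on it. By Lemma~\ref{lem:series}, we are done whenever $G/K$ is polycyclic-by-finite.

\emph{Step 2.} To consecutive components $E_k$ along an oriented path through nonbranching components, attach vectors $v_k\in\Z^2$ with
\[
\det(v_k,v_{k+1})=1,\qquad v_{k-1}+v_{k+1}=-E_k^2\,v_k .
\]
They are unique up to $\SL_2(\Z)$ and turn monotonically. An inner blow-up inserts the sum of two consecutive vectors, so every element of $\Sigma$ along the path receives a vector.

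Suppose that $D$ has a branching component. A subgroup of finite index in $G$ preserves each oriented arc of the dual graph between branching components and tips. It acts on the vectors of such an arc through the stabiliser in $\SL_2(\Z)$ of the initial vector, which is isomorphic to $\Z$. This determines its action on the arc. So $G/K$ has a finitely generated abelian subgroup of finite index.

\emph{Step 3.} Otherwise $D$ is a cycle of rational curves. Attach vectors to the universal cover of the cycle, and lift them to the universal cover of $\R^2\smallsetminus\{0\}$. The deck transformation acts by a lift $\tilde\mu$ of some $\mu\in\SL_2(\Z)$. The subgroup of $G/K$ preserving the orientation embeds into the quotient by $\langle\tilde\mu\rangle$ of the centraliser of $\tilde\mu$ in the group of all such lifts. If $\mu\neq\pm1$, the centraliser of $\mu$ is virtually cyclic, so $G/K$ is polycyclic-by-finite.

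If $\mu=\pm1$, then $\tilde\mu$ is the rotation through $k\pi$ for some $k\geq1$. Any two regular subdivisions are related by inner blow-ups and their inverses. For $k\geq2$, take the subdivision by the coordinate axes, which gives a cycle of $2k$ curves of self-intersection $0$. Two adjacent ones define a birational morphism to $\PP^1\times\PP^1$, from which $k=2$ and $X\cong(\CC^*)^2$. Then $G=(\CC^*)^2\rtimes\GL_2(\Z)$, and Lemma~\ref{lem:series} applies.

For $k=1$, the vectors $(1,0),(1,1),(0,1)$ give a completion whose boundary $D$ is a triangle of $(-1)$-curves. Then $Y$ is rational and $|K_Y+D|\neq\emptyset$ by Riemann--Roch. This class is orthogonal to the components of $D$, so it is trivial. Thus $-K_Y=D$ is ample, and $Y$ is a smooth cubic surface with a triangle of lines. By \`El'-Huti~\cite{EH}, the three involutions given by the vertices of the triangle generate a subgroup $\Z/2*\Z/2*\Z/2$ of finite index in $G$. Lemma~\ref{lem:series} applies again.
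\end{proof}

\section{The parameter space}\label{sec:space}

\subsection{Standard completions}

Let $X$ have at least two $\A^1$-fibrations. Its units are then constant. A completion is \emph{standard} if its boundary is a zigzag $C_{-1},C_0,C_1,\dots,C_r$ of type $(0,0,-m_1,\dots,-m_r)$ with all $m_l\geq2$. Starting from such a completion $Y_0$, perform $m_l$ elementary transformations on the second $0$-curve of $Y_{l-1}$ to obtain a completion $Y_l$ of type
\[
(-m_1,\dots,-m_l,0,0,-m_{l+1},\dots,-m_r).
\]
Read backwards, $Y_r$ is standard. It is the \emph{reversion} of $Y_0$. We use two known results.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The boundary of every minimal completion of $X$ is a zigzag, and $X$ has a standard completion. Conversely, an affine surface with a standard completion has at least two $\A^1$-fibrations. See~\cite{DG,Du}.
\item\label{G2} Any two standard completions of $X$ are connected by reversions and by sequences of elementary transformations on the curve $C_{-1}$. See~\cite[I, Thm.~1.2]{DG} and~\cite[Prop.~2.3.3]{FKZ}.
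\end{enumerate}

In particular, $X$ determines $(m_1,\dots,m_r)$ up to reversal. The curves $C_{-1}$ and $C_0$ are the polar divisors of functions $z_0$ and $z_1$, which define a birational morphism to $\PP^1\times\PP^1$. Since $X$ contains no complete curve, the only fibre of $z_0$ that can be degenerate is the one containing $C_1$.

If $r=0$, then $X\cong\A^2$. If $r=1$, the morphism blows up distinct points of $C_1$, so $X$ is a surface $xy=p(z)$. These have finitely many real forms~\cite{Ka,BBP}. \emph{From now on we assume that $X$ has a standard completion with $r\geq2$.}

\subsection{The completion attached to a datum}

Call an index $l$ \emph{principal} if $q_l=1$. Let $i<j$ be consecutive principal indices. By~\ref{D1}, neighbouring terms of $q_i,\dots,q_j$ are coprime, so a maximal term greater than $1$ is the sum of its neighbours. Deleting it preserves the divisibility conditions. Hence these sequences are exactly those obtained from $(1,1)$ by repeatedly inserting sums of adjacent terms. We write $C_l^\circ=C_l\smallsetminus C_{l-1}$.

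\begin{proposition}\label{prop:data}
For every datum $\delta$, the surface $X(\delta)$ is smooth and has a standard completion $Y(\delta)$ of type $(0,0,-m_1,\dots,-m_r)$ such that:
\begin{enumerate}
\item $C_{-1}$ and $C_0$ are the polar divisors of $z_0$ and $z_1$;
\item\label{coords} for $1\leq l\leq r$, the function $z_l$ is regular near $C_l^\circ$ and maps it isomorphically onto $\A^1$, and $1/(z_{l+1}+c_{l+1})$ is an equation of $C_l$ near $C_l^\circ$.
\end{enumerate}
Every standard completion of a smooth affine surface with $r\geq2$ arises in this way. It determines $z_0,\dots,z_{r+1}$ up to multiplication by nonzero constants, and together with these functions it determines $\delta$.
\end{proposition}

\begin{proof}
We blow up $\PP^1\times\PP^1$, starting with $C_1=\{z_0=0\}$. Suppose that we have reached a principal index $i$ and that
\begin{itemize}
\item[$(*_i)$] $z_i$ is a coordinate on $C_i^\circ$, and $y=(z_{i-1}-c_{i-1})/(z_i+c_i)^{q_{i-1}}$ is an equation of $C_i$ near $C_i^\circ$.
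\end{itemize}
This holds for $i=1$. Blow up the roots of $P_i$ on $C_i^\circ$. The exceptional curves created at roots of the $P_l$ are called \emph{feathers}, and are not part of the boundary. Now $x=y/P_i(z_i)$ is an equation of $C_i$ near $C_i^\circ$. If $i=r$, then $x=1/z_{r+1}$ and we stop.

Otherwise let $j$ be the next principal index, and put $a=z_i-c_i$. Blow up the point $p_i=\{x=a=0\}$, creating $C_j$. Then make inner blow-ups to obtain a chain $C_i,\dots,C_j$ in which $x$ has order $q_l$ along $C_l$. These blow-ups are toric in $(x,a)$. Put $k_l=(q_{l-1}+q_{l+1})/q_l$ and define monomials by
\[
\zeta_i=a,\qquad \zeta_{i+1}=a^{q_{i+1}}/x,\qquad \zeta_{l-1}\zeta_{l+1}=\zeta_l^{k_l}\quad(i<l<j).
\]
Then $\zeta_l$ is a coordinate on $C_l^\circ$. For $l<j$ it vanishes on $C_{l+1}\cup\dots\cup C_j$, and $1/\zeta_{l+1}$ is an equation of $C_l$ near $C_l^\circ$. Also, $\zeta_{j-1}/\zeta_j^{q_{j-1}}=x$ is an equation of $C_j$ near $C_j^\circ$.

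Put $u_i=a$ and $u_l=z_l+c_l$ for $i<l\leq j$. By~\eqref{eq:exchange}, we have $u_{i+1}=\zeta_{i+1}$ and $u_{l-1}u_{l+1}=u_l^{k_l}P_l(u_l)$ for $i<l<j$. As $P_l(0)\neq0$, induction shows that $u_l/\zeta_l$ is a unit near $C_l\cup\dots\cup C_j$, hence constant on this curve. So $z_l$ is a coordinate on $C_l^\circ$, and $(*_j)$ holds. For $i<l<j$, the function $u_{l-1}/u_l^{k_l}$ is an equation of $C_l$ near $C_l^\circ$. We blow up the roots of $P_l$ on $C_l$, after which $1/u_{l+1}$ is such an equation. We then continue with $j$.

The resulting surface $Y(\delta)$ satisfies (i) and (ii), and $D=\bigcup C_l$ has the stated type. Since $D$ is connected and $(C_{-1}+C_0)^2>0$, the complement of $D$ is affine if and only if every curve meets $D$. Only a feather can fail to do so. A feather created on $C_i$ stays attached to $C_i$ unless it passes through $p_i$, which means that it comes from the root $c_i$ of $P_i$. In that case it has the local equation $a=0$, and its transform meets $C_j$ at $z_j=-c_j$. There it is separated from $D$ if $P_j(-c_j)=0$. If not, it moves on in the same way when $j<r$ and $c_j=0$, and otherwise stays. Thus~\ref{D4} says precisely that $Y(\delta)\smallsetminus D$ is affine. By (i) and (ii), at each point of $D$ some $z_l$ tends to infinity. So $(z_0,\dots,z_{r+1})$ is proper on $Y(\delta)\smallsetminus D$, once we know that the $z_l$ are regular there.

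To see this, we show by induction that
\begin{equation}\label{eq:polar}
\text{the two $0$-curves of $Y_l$ are the polar divisors of $z_l$ and $z_{l+1}$.}
\end{equation}
The passage from $Y_{l-1}$ to $Y_l$ only changes the fibre $z_l=\infty$. The neighbours of this fibre are $C_l$ and the polar curve $C'$ of $z_{l-1}$. Let $f$ be a function on $Y_l$ with polar divisor $C_l$ which vanishes on $C'$. As $z_{l-1}-c_{l-1}$ vanishes on $C_l$, the product $f\cdot(z_{l-1}-c_{l-1})$ is constant on general fibres of $z_l$. Hence $f/(z_{l+1}+c_{l+1})$ is a rational function of $z_l$. By~\ref{coords} it is invertible on $C_l^\circ\cong\A^1$, so it is constant. This proves~\eqref{eq:polar}. The map $(z_0,\dots,z_{r+1})$ is therefore finite and birational onto its image, and $Y(\delta)\smallsetminus D=X(\delta)$.

Conversely, take a standard completion, and normalise $z_0,z_1$ so that $C_2$ is mapped to $(0,0)$. This fixes them up to scalars. Factor the morphism to $\PP^1\times\PP^1$ into blow-ups. At each stage the image of $D$ is a chain, and it contains the next centre because $X$ has no complete curve. Blowing up a node of the chain creates a boundary curve. Blowing up a smooth point creates a feather or, on the last curve only, a new last boundary curve. Reordering blow-ups at distinct points brings the sequence into the form above. The polynomials have no multiple roots, since two feathers created at the same point would separate the first from $D$. We can thus read off the $q_l$, $P_l$, $c_l$ and $z_l$ successively; for principal $1<j<r$, the number $2c_j$ is the value of $u_j$ at $p_j$. The only choices are the leading coefficients of the $P_l$, which rescale the $z_{l+1}$.
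\end{proof}

\subsection{Changing the completion}

Let $M$ be the set of data with given $q_l$ and given degrees $d_l=\deg P_l$. It is an open subset of an affine space defined over $\R$. There are three operations on data which do not change the surface.

\emph{Rescaling.} The torus $T=(\CC^*)^{r+2}$ acts by $z_l\mapsto t_lz_l$. On $M$ this replaces $c_l$ by $t_lc_l$ and $F_l(z)$ by $t_{l-1}t_{l+1}F_l(z/t_l)$.

\emph{Reversal.} Put $\delta^\vee=(q_{l^*},-c_{l^*},P_{l^*})_l$. The functions $z_{l^*}$ satisfy the relations~\eqref{eq:exchange} of $\delta^\vee$, so $X(\delta^\vee)=X(\delta)$. By~\eqref{eq:polar} and Lemma~\ref{lem:first}, the completion $Y(\delta^\vee)$ is the reversion of $Y(\delta)$.

\emph{Shifts.} Let $U$ be the additive group $z\CC[z]$. For $g\in U$, replace the fibre $C_{-1}$ of $Y(\delta)$ so that $(z_0,z_1+g(z_0))$ becomes the morphism to $\PP^1\times\PP^1$. This is again a standard completion. Let $g\cdot\delta$ be its datum with respect to these two functions, with unchanged leading coefficients. We get an action of $U$ on $M$ which is normalised by $T$ and compatible with complex conjugation.

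\begin{lemma}\label{lem:shift}
Each one-parameter subgroup $\{\lambda g\mid\lambda\in\CC\}$ of $U$ acts algebraically on $M$. It replaces each $P_l$ by a translate $P_l(z-\beta_l)$, with $\beta_l=0$ if $q_l>1$.
\end{lemma}

\begin{proof}
Carry out the construction of $Y(\delta)\smallsetminus C_{-1}$ over the base $B=M\times\A^1_\lambda$. All centres are \'etale over $B$, and the statements on coordinates and local equations hold over $B$ with the same proof. Read off the datum from this family of blow-ups, starting with $z_0$ and $z_1+\lambda g(z_0)$. At step $l$ we obtain a second coordinate on $C_l^\circ\cong B\times\A^1$. It has the form $\alpha_lz_l+\beta_l$ with $\alpha_l\in\mathcal O(B)^*$ and $\beta_l\in\mathcal O(B)$. A unit does not depend on $\lambda$, so $\alpha_l=1$. The centres on $C_l$ are the same as before. Hence $P_l$ becomes $P_l(z-\beta_l)$, and $c_l$ becomes $c_l+\beta_l$ for $l<r$. These are regular on $B$, so the induction continues. If $q_l>1$, both coordinates vanish at $C_l\cap C_{l+1}$, and $\beta_l=0$.
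\end{proof}

Conjugating shifts by the reversal gives a second group $U^\vee$ acting on $M$, for which Lemma~\ref{lem:shift} holds as well. Let $\cG$ be the group generated by $T$, $U$ and $U^\vee$.

\begin{proposition}\label{prop:orbit}
We have $X(\delta')\cong X(\delta)$ if and only if $\delta'$ or $\delta'^\vee$ lies in $\cG\delta$.
\end{proposition}

\begin{proof}
If two standard completions agree outside $C_{-1}$, their first two functions are related by $(z_0,z_1)\mapsto(\lambda z_0,\mu z_1+g(z_0))$ with $\lambda,\mu\in\CC^*$ and $g\in U$. The claim now follows from~\ref{G2} and Proposition~\ref{prop:data}.
\end{proof}

If $l$ is principal, let $\widehat P_l$ be the translate of $P_l$ whose roots sum to zero. Otherwise let $\widehat P_l=P_l$. The map
\[
\kappa\colon\delta\longmapsto(\widehat P_1,\dots,\widehat P_r)
\]
is $T$-equivariant, and it is invariant under $U$ and $U^\vee$ by Lemma~\ref{lem:shift}. It refines the configuration invariant of~\cite{FKZ}.

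\section{Real structures are of three types}\label{sec:types}

\begin{proposition}\label{prop:types}
Every real structure $\sigma$ on $X$ extends to a completion $(Y,D)$ of one of the following types:
\begin{enumerate}[label=\rm{(\Roman*)}]
\item $D$ is standard and all its components are real;
\item $D$ is a zigzag with an odd number, at least three, of components, it is reversed by $\sigma$, and all its components but the middle one have self-intersection at most $-2$;
\item $D$ is an irreducible rational curve without real points.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a $\sigma$-equivariant completion with the fewest boundary components. By~\ref{G1}, $D$ is a tree of rational curves. We claim that it is a chain. If the completion is minimal, this is~\ref{G1}. Otherwise $D$ has a $(-1)$-curve $E$ with at most two nodes, and by our choice $\sigma(E)$ is a different curve meeting $E$. An involution of a tree inverts at most one edge, so $E$ and $\sigma(E)$ are the only such curves. Contract $E$ and continue until the completion is minimal. The curve $\sigma(E)$ is never contracted, and the contracted curves form a chain leading away from it. If this chain exhausts one half of $D$, then $D$ is a chain by symmetry. If not, each remaining component has kept its number of nodes, and $D$ is a chain by~\ref{G1}.

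Suppose that $D$ is reducible and reversed by $\sigma$. Blow up the middle node if there is one, and then contract conjugate pairs of $(-1)$-curves in the two halves as long as possible. If a half contained a curve of nonnegative self-intersection, this curve and its conjugate would be two fibres of one fibration, by the Hodge index theorem. Then $X$ would have a nonconstant unit. So we reach type II, or $D$ becomes irreducible.

Apart from type III, there remains the case where every component is real and has real points. The usual reduction of a zigzag to standard form blows up only nodes and arbitrarily chosen points on end components. It can therefore be done over $\R$, which gives type I.
\end{proof}

The next lemma extends~\cite[Lemma~6.2]{Bot}, which concerns the zigzag $(-2,1,-2)$.

\begin{lemma}\label{lem:rigid}
An isomorphism between real forms with completions $(Y,D)$ and $(Y',D')$ of type II or III extends to an isomorphism $Y\to Y'$.
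\end{lemma}

\begin{proof}
Let $C\subset D$ and $C'\subset D'$ be the unique real components. By Lemma~\ref{lem:first} and symmetry, it suffices to show that $C$ is not contracted in $Y'$. Suppose it is. Then the real curve $C'$ is contracted in $Y$ to a real point of $D$. This is impossible in type III. In type II the point lies on $C$ and is not a node, so the strict transform of $C$ in the minimal resolution contains at least three nodes. By Lemma~\ref{lem:first}, no $(-1)$-curve of the resolution can then be contracted in $Y'$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:I}
The surface $X$ has finitely many real forms of type I.
\end{proposition}

\begin{proof}
Write $f^\sigma=\overline{f\circ\sigma}$. In type I, each $z_l^\sigma$ is a multiple of $z_l$ by Proposition~\ref{prop:data}. After rescaling, $z_l^\sigma=z_l$ and the datum is real. Fix one real datum $\delta$ of $X$ and put $O=\cG\delta$. By Proposition~\ref{prop:orbit}, every form of type I comes from a point of $O(\R)$. Real rescalings and real shifts do not change the real form, so Lemma~\ref{lem:orbits} gives the claim.
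\end{proof}

Put $\tau(\delta)=\overline{\delta^\vee}$, so that the self-conjugate data are the fixed points of $\tau$. If $M$ contains one, then $\tau$ is a real structure on $M$. It exchanges $U$ and $U^\vee$, and is compatible with the real structure $\tau(t)_l=\overline{t_{l^*}}$ of $T$. For self-conjugate $\delta$, the rule $z_l^{\sigma_\delta}=z_{l^*}$ defines a real structure $\sigma_\delta$ on $X(\delta)$.

\begin{proposition}\label{prop:II}
The real forms of type II are exactly the $(X(\delta),\sigma_\delta)$ with $\delta$ self-conjugate and some $m_l\geq3$. Two such data $\delta,\delta'$ give isomorphic real forms if and only if $\delta'$ or $\delta'^\vee$ lies in $T^\tau\delta$.
\end{proposition}

\begin{proof}
Let the boundary have type $(\dots,-a,w,-a,\dots)$. As it is not negative definite, $w\geq-1$. We make the following real modifications.
\begin{itemize}
\item If $w\geq1$ is odd, blow up both nodes of the middle curve $(w+1)/2$ times and contract that curve. We get $(\dots,0,0,\dots)$.
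\item If $w$ is even, blow up both nodes of the middle curve $w/2$ times. We get $(\dots,-e,0,-e,\dots)$ with $e\geq1$.
\item If $w=-1$, contract the middle curve. As $D$ is not negative semidefinite, we have $a=2$ and get $(\dots,-b,-1,-1,-b,\dots)$ with $b\geq2$.
\end{itemize}
In each case the omitted entries are at most $-2$. In the first case we have reached the model $Y_{r/2}$ of a standard completion $Y_0$. In the other two, the middle of the chain is a real fibre of a $\PP^1$-fibration. Make it irreducible, and apply elementary transformations to it until its left, respectively right, neighbour is a $0$-curve. This gives models $Y_{i-1}$ and $Y_i$ which are exchanged by $\sigma$, where $i=i^*$ and $m_i$ is $2e$ or $2b-1$.

In all cases some $m_l$ is at least $3$, and $\sigma$ maps $Y_0$ onto its reversion. By Proposition~\ref{prop:data}, $z_l^\sigma$ is a multiple of $z_{l^*}$. After rescaling it equals $z_{l^*}$, so $\delta$ is self-conjugate and $\sigma=\sigma_\delta$.

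Conversely, $\sigma_\delta$ maps each $Y_l$ onto $Y_{r-l}$. If some $m_l\geq3$, the steps above can be undone, equivariantly and in exactly one way, to reach type II. By Lemma~\ref{lem:rigid}, an isomorphism of real forms therefore maps $Y(\delta)$ onto $Y(\delta')$ or $Y(\delta'^\vee)$. It matches the functions $z_l$ up to some $t\in T$, and it is real exactly when $t\in T^\tau$.
\end{proof}

\begin{proposition}\label{prop:III}
If $X\cong V_d$ with $d\geq6$ even, then $X$ has continuum many real forms of type III, and they are pairwise birationally diffeomorphic. Otherwise it has finitely many.
\end{proposition}

\begin{proof}
In type III, $D$ is an ample smooth rational curve. Over $\R$ it is the conic $Q$ without real points, so $d=D^2$ is even. The associated standard zigzag has $r=d-1$ and all $m_l=2$. Hence $X$ determines $d$, and $d\geq4$. By the classification of surfaces of sectional genus zero, $D$ is a conic in $\PP^2$ or a section of a Hirzebruch surface. The first case gives one real form.

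In the second case $X\cong V_d$. As $d\geq4$, the ruling with section $D$ is unique, hence real. The real form is thus a torsor over $Q$ under the unique line bundle $L=\Omega_Q^{\otimes d/2}$ of degree $-d$. Such a torsor is affine if and only if it is nontrivial, because a curve disjoint from $D$ must be the negative section. By Lemma~\ref{lem:rigid}, these real forms correspond to the orbits of $\Aut(Q)=\SO(3)$ on $\PP(H^1(Q,L))\cong\R\PP^{d-2}$. For $d=4$ the representation is the standard one, and there is one orbit. For $d\geq6$ we have $d-2>3$, and there are continuum many. All these forms are birational to $Q\times\A^1$ and have no real points.
\end{proof}

\section{Birational diffeomorphism classes}\label{sec:birdiff}

\begin{proposition}\label{prop:birdiff}
The real forms of type II of $X$ fall into finitely many classes up to birational diffeomorphism.
\end{proposition}

\begin{proof}
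Take a self-conjugate datum $\delta$ of $X$. If $r=2i-1$, put
\[
u=z_{i-1}-c_{i-1},\qquad v=z_{i+1}+c_{i+1},\qquad z=z_i,\qquad F=F_i,
\]
and let $Y^\circ$ be the complement of the fibre $z=\infty$ in $Y_i$, or equivalently in $Y_{i-1}$. If $r=2i$, put $u=z_i-c_i$, $v=z_{i+1}+c_{i+1}$, $z=uv$ and $F(z)=z$. In this case, obtain $Y^\circ$ from $Y_i$ by blowing up the two nodes at which $z$ is undefined and removing the fibre $z=\infty$.

In both cases $\sigma_\delta$ acts on $Y^\circ$, we have $u^{\sigma_\delta}=v$ and $uv=F(z)$, and $z\colon Y^\circ\to\A^1$ is a real $\PP^1$-fibration. The boundary $Y^\circ\smallsetminus X$ consists of two disjoint conjugate curves, each meeting every fibre in a connected set. In particular it has no real points. A real component of a fibre meets the boundary, as $X$ is affine, so it meets both of these curves. Since fibres are trees, \emph{each fibre has at most one real component}.

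By~\eqref{eq:polar}, $(z,u,v)$ is a proper birational morphism from $Y^\circ$ onto the closure of $\{uv=F(z)\}$ in $\A^1\times\PP^1\times\PP^1$. It factors through the minimal resolution $W$ of that surface. A real fibre of $W$ is a chain reversed by the real structure, so it has either a real component or a single real point, which is a node. The morphism $Y^\circ\to W$ is composed of blow-ups of conjugate pairs and of real points, and each of the latter creates a real component. So $(X,\sigma_\delta)$ is birationally diffeomorphic to the blow-up of $W$ at some of the finitely many real nodes of its fibres. If $r$ is even, $W$ is independent of $\delta$ and we are done.

If $r$ is odd, write $F=h\overline hP$, where $h$ is a power of $z-c_i$. Here $P=P_i$ if $q_i=1$, and $P$ is $P_i$ or $zP_i$ if $q_i>1$. The map $(z,u/h,v/\overline h)$ is a birational diffeomorphism from $W$ to the smooth surface $\{uv=P(z)\}$. Indeed, if $c_i\neq0$ then $h$ has no real root. If $c_i=0$, the target is the middle chart of the resolution over $z=0$, and this chart contains all real points of the fibre.

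It remains to bound the possibilities for $P$. By Proposition~\ref{prop:orbit}, all forms of type II come from self-conjugate data in $\cG\delta$. The map $\kappa$ sends these into the $\tau$-fixed points of $T\kappa(\delta)$, which form finitely many $T^\tau$-orbits by Lemma~\ref{lem:orbits}. Up to $T^\tau$ and a real translation of $z$, there are thus finitely many $P$.
\end{proof}

Together with Propositions~\ref{prop:one}, \ref{prop:none}, \ref{prop:types}, \ref{prop:I} and~\ref{prop:III} and the known cases $r\leq1$, this proves Statement~\ref{main1} of Theorem~\ref{thm:main}.

\section{Counting the real forms}\label{sec:noniso}

We first show that stiffness is exactly what prevents shifts from moving a datum.

\begin{lemma}\label{lem:stiff}
A self-conjugate datum $\delta$ is fixed by $U$ if and only if it is stiff.
\end{lemma}

\begin{proof}
The datum is fixed exactly when all the groups $(z_0,z_1)\mapsto(z_0,z_1+\lambda g(z_0))$ with $g\in U$ lift to $Y(\delta)\smallsetminus C_{-1}$. We use the notation of the proof of Proposition~\ref{prop:data}. Call a principal index $i<r$ \emph{free} if $p_i$ lies on no feather. The index $1$ is free if and only if $P_1(0)\neq0$. If the principal index preceding $i$ is not free, a feather meets $C_i$ at $z_i=-c_i$, and then $i$ is free if and only if $c_iP_i(c_i)\neq0$. So~\ref{S1} says that no index is free.

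The groups fix $C_1$ pointwise. An action of the additive group on $\PP^1$ with two fixed points is trivial. This applies to a nonprincipal $C_l$, which has two nodes. It also applies to the principal curve following an index which is not free, as it has a node and meets a feather. By induction, the groups lift to $Y(\delta)\smallsetminus C_{-1}$ under~\ref{S1}.

Otherwise, let $i$ be the first free index and $j$ the next principal one. The same induction shows that the groups lift through all blow-ups on $C_1,\dots,C_{j-1}$. Under~\ref{S2} we have $j=r$ and $P_r$ is constant, so there are no further blow-ups and $\delta$ is fixed.

For the converse, consider the vector field $\xi=z_0\,\partial/\partial z_1$ and the form $\omega=z_0^{-2}dz_0\wedge dz_1$, which satisfy $\iota_\xi\omega=-dz_0/z_0$. The form has order $-2$ along $C_1$. A feather created on a curve of order $-2$ has order $-1$, and blowing up the intersection of curves of orders $-2$ and $-1$ creates a curve of order $-2$. Hence $\omega$ has order $-2$ along $C_i$. Near $p_i$, up to units, $\omega$ equals $x^{-2}dx\wedge da$ and $z_0$ is a positive power of $x$. It follows that $\xi(a)/x$ is a unit and $x^2$ divides $\xi(x)$. So $\xi(a/x)$ is a nonzero constant on $C_j$, and the flow of $\xi$ acts on $C_j^\circ$ by nontrivial translations. If $\delta$ is fixed, no point of $C_j^\circ$ is blown up. Then $j=r$ and $P_r$ is constant. By self-conjugacy $P_1$ is constant, so $i=1$ and~\ref{S2} holds.
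\end{proof}

Next we show that the motion produced by shifts cannot be absorbed by rescaling.

\begin{lemma}\label{lem:dense}
Let $\delta$ be self-conjugate and not stiff, with some $m_l\geq3$. Then $T$ has no dense orbit in $O=\cG\delta$.
\end{lemma}

\begin{proof}
Suppose it has one. Let $H$ be the identity component of the stabiliser of $\kappa(\delta)$ in $T$, and let $O'$ be the orbit of $\delta$ under the group generated by $H$, $U$ and $U^\vee$. This is an irreducible variety stable under $\tau$. We have $O=TO'$, and $\kappa$ is constant on $O'$. Hence $H$ has a dense orbit in $O'$. By Lemma~\ref{lem:stiff}, $O'$ also contains a nontrivial orbit of an additive group, which is a closed affine line.

The group $H$ preserves leading coefficients, so it lies in the two-dimensional torus
\[
T_2=\{t\in T\mid t_{l-1}t_{l+1}=t_l^{m_l}\text{ for }1\leq l\leq r\}.
\]
The characters $w_l(t)=t_l$ of $T_2$ satisfy $w_{l-1}+w_{l+1}=m_lw_l$ with $m_l\geq2$. So they span distinct rays, arranged in the order of their indices in a strictly convex cone. Let $I$ be the set of $l$ for which $\widehat P_l$ has a nonzero root. It is stable under $l\mapsto l^*$, and $H$ is the identity component of the subgroup of $T_2$ on which all $w_l$ with $l\in I$ are trivial.

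\emph{Case $|I|\geq2$.} Then $H$ is trivial, contradicting $\dim O'>0$.

\emph{Case $I=\{i\}$.} Then $i=i^*$ and $H=\ker w_i\cong\CC^*$. On $H$ we have $t_{i-1}t_{i+1}=1$, and by induction $t_{l^*}=t_l^{-1}$ for all $l$. So $\tau$ acts on $H$ by $s\mapsto\overline s^{\,-1}$. The variety $O'$ is a curve, hence an affine line, and $H$ acts on it with linear part $s^n$ for some $n\neq0$. As $\tau$ is an antiregular automorphism of this line, we get $\overline s^{\,-n}=\overline s^{\,n}$ for all $s$, which is absurd.

\emph{Case $I=\emptyset$.} Then $H=T_2$, all $d_l\leq1$, and $d_l=0$ when $q_l>1$. A maximal $q_l>1$ would be the sum of its neighbours and give $m_l=1$. So all $q_l$ equal $1$, and~\ref{D3} gives $d_1=d_r=1$. Since some $m_l\geq3$, symmetry provides an index $i$ with
\[
(r+1)/2\leq i<r,\qquad d_i=1.
\]
The $c_l$ and the roots of the $P_l$ are coordinates on the fibre of $\kappa$, and $H$ acts on those of index $l$ with weight $w_l$. Call the set of indices with a nonzero coordinate the \emph{support} of a point. The support $J$ of the dense orbit is stable under $l\mapsto l^*$, since $\tau$ preserves that orbit.

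A torus orbit contains no affine line, so $O'$ has a point $\delta'$ outside the dense orbit. Its support corresponds to a proper face of the cone spanned by the $w_l$ with $l\in J$. Thus it is empty, or $|J|\geq2$ and it is $\{\min J\}$ or $\{\max J\}$. Replacing $\delta'$ by $\tau(\delta')$ if necessary, we may assume that all its coordinates of index at least $(r+1)/2$ vanish. Then $\delta'$ violates~\ref{D4} for the pair $i<r$, which is impossible as $\delta'\in M$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $\delta$ be self-conjugate with some $m_l\geq3$, and put $O=\cG\delta$. If $\delta$ is stiff, then $X(\delta)$ has finitely many real forms of type II. Otherwise, every Euclidean neighbourhood of $\delta$ in $O^\tau$ yields continuum many.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:orbit} and~\ref{prop:II}, the forms of type II are those given by points of $O^\tau$. If $\delta$ is stiff, it is fixed by $U$, and then by $U^\vee$ because $\tau(\delta)=\delta$. As $T$ normalises both groups, $O=T\delta$. By Lemma~\ref{lem:orbits}, $O^\tau$ consists of finitely many $T^\tau$-orbits.

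If $\delta$ is not stiff, Lemma~\ref{lem:dense} and Rosenlicht's theorem on rational invariants give a nonconstant $T$-invariant rational function on $O$. A neighbourhood of $\delta$ in the manifold $O^\tau$ is Zariski dense in $O$, so the function takes continuum many values on it. By Proposition~\ref{prop:II}, each isomorphism class of real forms accounts for at most two values.
\end{proof}

By Propositions~\ref{prop:one}, \ref{prop:none}, \ref{prop:types} and~\ref{prop:I}, infinitely many real forms can only come from types II and III. Propositions~\ref{prop:II}, \ref{prop:III} and~\ref{prop:count} therefore prove Statements~\ref{main2} and~\ref{main3} of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
The surfaces in Theorem~\ref{thm:main}~\ref{main3} are Gizatullin surfaces. We have $b_2(V_d)=1$, and counting blow-ups and boundary components gives $b_2(X(\delta))=d_1+\dots+d_r-1$. Suppose that this number is zero for a self-conjugate $\delta$. Then $P_1$ and $P_r$ are constant, so $q_2,q_{r-1}>1$ by~\ref{D3}. Each maximal run of nonprincipal indices contains an $l$ with $q_l=q_{l-1}+q_{l+1}$, and there $d_l\geq1$ by~\ref{D3}. So there is just one run, and $\delta$ is stiff by~\ref{S2}.

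For the last claim, take $r=5$, $(q_l)=(1,2,1,2,1)$, all $c_l=0$, $P_1=P_3=P_5=1$ and $P_2=P_4=z-1$. This datum is self-conjugate and not stiff, with $m_3=4$ and $b_2=1$. For nearby self-conjugate data, $P_3$ is a positive constant. By the proof of Proposition~\ref{prop:birdiff}, their real forms are birational to the product of a circle and a line. Proposition~\ref{prop:count} concludes.
\end{proof}

We end with the surface $S\cong S_{\alpha,\beta}\subset\A^4$ of~\cite{Bot}, given for any $\alpha,\beta\in\CC\smallsetminus\{0,1\}$ by
\[
yu=xP_1(x),\qquad xv=uP_2(u),\qquad yv=P_1(x)P_2(u),
\]
where $P_1=(z-1)(z-\alpha)$ and $P_2=(z-1)(z-\beta)$.

\begin{proposition}\label{prop:bot}
Up to isomorphism, the real forms of $S$ are the following, without repetition:
\begin{enumerate}
\item the surfaces $S_{\alpha,\overline\alpha}$ with real structure $(x,y,u,v)\mapsto(\overline u,\overline v,\overline x,\overline y)$, where $\alpha\in\CC\smallsetminus\{0,1\}$ is taken up to inversion and complex conjugation;
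\item the three real surfaces defined by the equations above with $(P_1,P_2)$ equal to $(z^2+1,z^2+1)$, $(z^2+1,z^2-1)$ or $(z^2-1,z^2-1)$.
\end{enumerate}
The real loci in (ii) have Euler characteristics $2$, $0$ and $-2$.
\end{proposition}

\begin{proof}
Here $r=2$ and $(z_0,z_1,z_2,z_3)=(y,x,u,v)$. The space $M$ consists of the pairs of quadratic polynomials with distinct roots which do not both vanish at $0$. The shift by $\lambda z$ fixes $P_1$ and translates $P_2$ by $\lambda P_1(0)$, and symmetrically for $U^\vee$. Hence $\cG$ is transitive on $M$.

Type III does not occur, as $m_1=3$. A self-conjugate datum has $P_1(0)\neq0$, and its $T^\tau$-orbit is determined by the ratio of the roots of $P_1$, up to inversion. Reversal conjugates this ratio. So Proposition~\ref{prop:II} gives (i).

Real shifts, real rescalings and reversal bring any real datum to one of those in (ii). For these, $z_0$ is a trivial $\R$-bundle over $\R\smallsetminus\{0\}$ on the real locus. Its fibre over $0$ consists of $k$ disjoint lines, where $k\in\{0,2,4\}$ is the number of real roots of $P_1$ plus that of $P_2$. The Euler characteristic is therefore $2-k$.

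Finally, a form in (ii) has the real automorphisms $(z_0,z_1)\mapsto(z_0,z_1+z_0^N)$ for all large $N$. Their degrees are unbounded, so they do not all extend to one completion. By Lemma~\ref{lem:rigid}, such a form does not appear in (i).
\end{proof}

The forms found in~\cite{Bot} are those in (i) with $\alpha$ real, and their real locus is a M\"obius band. The first and third forms in (ii) are therefore not birationally diffeomorphic to any of them.

\end{document}
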